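\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumitem,mathtools}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{theoremi}{Theorem}
\renewcommand{\thetheoremi}{\Alph{theoremi}}
\newtheorem{corollaryi}[theoremi]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\bb}[1]{\mathbb{#1}}
\newcommand{\Cs}{\mathrm{C}^\ast}
\newcommand{\ddim}{\dim_{\mathrm{diag}}}
\newcommand{\ndim}{\dim_{\mathrm{nuc}}}
\newcommand{\pr}{\mathrm{pr}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\dad}{dad}
\DeclareMathOperator{\Dim}{Dim}

\title[Diagonal dimensions of intermediate subalgebras]{Monotonicity and range of diagonal dimension for intermediate sub-\texorpdfstring{$\mathrm{C}^\ast$}{C*}-algebras}
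\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that diagonal dimension cannot increase when the ambient algebra of a $\Cs$-diagonal is replaced by an intermediate sub-$\Cs$-algebra. This removes both the covering dimension factor and the separability hypothesis from a theorem of Kopsacheilis, and answers the question left open there. We also determine the possible ranges: every subset of $\bb N\cup\{\infty\}$ with a largest element is the set of diagonal dimensions of the intermediate sub-$\Cs$-algebras of some diagonal in a unital, simple, separable, nuclear $\Cs$-algebra.
\end{abstract}

\maketitle

\section*{Introduction}

\noindent The \emph{diagonal dimension} of Li, Liao and Winter \cite{LLW} refines nuclear dimension \cite{WZ10} by asking the finite-dimensional approximations of a $\Cs$-algebra $A$ to respect an abelian subalgebra $D$ and its normalizers. For a $\Cs$-diagonal in the sense of Kumjian \cite{Kum}, it reflects both the topology of the spectrum $\widehat D$ and the large-scale geometry of the underlying groupoid.

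This paper concerns its behavior on \emph{intermediate} sub-$\Cs$-algebras $D\subset B\subset A$. The subject goes back to Archbold and Kumjian \cite{AK}, who proved that $B$ is an AF algebra when $D$ is the canonical diagonal of a UHF algebra. Kopsacheilis \cite[Theorem~A]{Kop} recently extended this to all dimensions: if $(D\subset A)$ is a $\Cs$-diagonal and $D$ is separable, then
\[
\ddim(D\subset B)+1\le(\dim\widehat D+1)\cdot(\ddim(D\subset A)+1).
\]
This gives monotonicity when $\widehat D$ is zero-dimensional. Whether the first factor can be omitted in general is asked in \cite[Remark~4.2]{Kop}. Our first result is that it can, with no separability assumption.

\begin{theoremi}\label{thmi:A}
For every $\Cs$-diagonal $(D\subset A)$ and every $\Cs$-algebra $B$ with $D\subset B\subset A$,
\[
\ddim(D\subset B)\le\ddim(D\subset A).
\]
\end{theoremi}

Non-degenerate pairs of finite diagonal dimension are automatically diagonals \cite[Section~2]{LLW}, so the inequality in fact holds for every non-degenerate abelian $D\subset A$. It has the following consequence.

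\begin{corollaryi}\label{cori:B}
Let $(D\subset A)$ be a $\Cs$-diagonal of diagonal dimension $d$, and let $B$ be an intermediate sub-$\Cs$-algebra. Then $\ndim B\le d$. If $D$ is separable and $\dim\widehat D=d$, then $\ddim(D\subset B)=d$.
\end{corollaryi}

For example, the canonical diagonal of an irrational rotation algebra has diagonal dimension $2$ by work of Li and Wang \cite{LW}. The bound for its intermediate algebras thus drops from $5$ to the optimal value $2$.

Theorem~\ref{thmi:A} identifies the largest element of the set
\[
\Dim(D\subset A)\coloneqq\{\ddim(D\subset B): D\subset B\subset A\}.
\]
For separable $D$ the smallest element is $\dim\widehat D$. A compact metric space of finite dimension $d$ has closed subsets of every dimension below $d$, so one might expect all the values in between to occur. Our second result shows that, on the contrary, they are subject to no constraint at all.

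\begin{theoremi}\label{thmi:C}
For $S\subset\bb N\cup\{\infty\}$ and $m,d\in\bb N\cup\{\infty\}$, the following are equivalent.
\begin{enumerate}[label=\normalfont(\roman*)]
\item There is a $\Cs$-diagonal $(D\subset A)$ with $D$ separable such that
\[
\dim\widehat D=m,\qquad\ddim(D\subset A)=d,\qquad\Dim(D\subset A)=S.
\]
\item There is such a diagonal with $A$ unital, simple, separable and nuclear.
\item $m$ is the smallest and $d$ is the largest element of $S$.
\end{enumerate}
\end{theoremi}

In particular, for every $d$ there is a Cantor spectrum diagonal of dimension $d$, in a simple $\Cs$-algebra, all of whose intermediate pairs have dimension $0$ or $d$.

Let us describe the proof of Theorem~\ref{thmi:A}. In \cite{Kop}, each color $\varphi\colon F\to A$ of an approximation of $A$ gives rise to the subhomogeneous algebra $B\cap\Cs(D,\varphi(F))$, which is then approximated anew with $\dim\widehat D+1$ colors. We make no second approximation. We cut $\varphi$ down to $\varphi_\delta=(\varphi-\delta)_+$ and restrict it to the subalgebra $\varphi_\delta^{-1}(B)$ of $F$. The main point is that this subalgebra is large enough: if $\varphi(x)$ is within $\eta$ of a normalizer in $B$, then $x$ is within $4\eta/\delta^2$ of $\varphi_\delta^{-1}(B)$, \emph{whatever the size of $F$} (Proposition~\ref{prop:key}). Two ingredients are taken from \cite{Kop}: the use of a lemma of Donsig and Pitts \cite{DP}, and the approximate conditional expectations of \cite[Proposition~2.3]{Kop}. Block subalgebras adapted to $B$ also appear in the proof of \cite[Theorem~3.6]{Kop}.

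The examples for Theorem~\ref{thmi:C} are groupoids of germs, built from wreath recursions (cf.\ \cite{Nek}) over a direct sum of free groups. We alternate three kinds of recursions. The first makes cyclic subgroups act with finite orbits; it rests on the Baumslag--Pride theorem \cite{BP}, used as in the construction of periodic groups by Olshanskii and Osin \cite{OO} (see also \cite{Lac}). The second makes a non-abelian free subgroup act, on some clopen set, as a product of several free groups. This rounds the dimension it generates up to an element of $S$. The third supplies the almost invariant partitions of unity needed for upper bounds.

Theorem~\ref{thmi:A} is proved in Sections~\ref{sec:restrict} and~\ref{sec:mono}, and Theorem~\ref{thmi:C} in Sections~\ref{sec:rec} and~\ref{sec:range}.

\section{Preliminaries}

\noindent We let $\bb N=\{0,1,2,\dots\}$, use $\Subset$ for finite subsets, and abbreviate completely positive (contractive) to c.p.(c.). The diagonal matrices in $M_r$ are denoted by $D_r$. The \emph{normalizers} of $D$ in $A$ form the set $\mc N_A(D)=\{v\in A: vDv^*\cup v^*Dv\subset D\}$, which is closed under products, adjoints and norm limits. The normalizers of $D_r$ in $M_r$ are the matrices with at most one nonzero entry in each row and each column. The norm of such a matrix is the largest modulus of an entry.

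\begin{definition}[cf.\ \cite{Kum}]
A maximal abelian sub-$\Cs$-algebra $D\subset A$ containing an approximate unit for $A$ is a \emph{$\Cs$-diagonal} if $\mc N_A(D)$ generates $A$, pure states of $D$ have unique state extensions to $A$, and there is a faithful conditional expectation $\Phi\colon A\to D$.
\end{definition}

\begin{definition}[cf.\ {\cite[Definition~A]{LLW}}]
Let $D\subset B\subset A$ with $D$ abelian, and let $d\in\bb N$. A \emph{$d$-factorization from $B$ to $A$} consists of a finite-dimensional $\Cs$-algebra $F=\bigoplus_{i=0}^dF^{(i)}$, a masa $D_F=\bigoplus_{i=0}^dD_{F^{(i)}}$, and linear maps $\psi=\bigoplus_i\psi^{(i)}\colon B\to F$ and $\varphi\colon F\to A$ such that
\begin{enumerate}[label=(\roman*)]
\item $\psi$ is c.p.c.\ and $\psi(D)\subset D_F$;
\item each $\varphi^{(i)}\coloneqq\varphi|_{F^{(i)}}$ is c.p.c.\ order zero and \emph{normalizer-preserving}, that is, it maps $\mc N_{F^{(i)}}(D_{F^{(i)}})$ into $\mc N_A(D)$.
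\end{enumerate}
The \emph{diagonal dimension} $\ddim(D\subset A)$ is the least $d$ such that $\mathrm{id}_A$ is a point-norm limit of maps $\varphi\psi$ coming from $d$-factorizations from $A$ to $A$. It is $\infty$ if there is no such $d$.
\end{definition}

Since $\|\varphi\psi\|\le d+1$, it is enough to approximate on a set with dense linear span. Suppose that $D$ contains an approximate unit for $A$. Then $vv^*,v^*v\in D$ for all normalizers $v$, and $\varphi(D_F)\subset D$ by \cite[Proposition~1.9]{LLW}. By \cite[Remarks~2.2]{LLW} we have $\ndim A\le\ddim(D\subset A)$ and
\begin{equation}\label{eq:lower}
\ndim D=\ddim(D\subset D)\le\ddim(D\subset A).
\end{equation}
For separable $D$, the left side equals $\dim\widehat D$ \cite[Proposition~2.4]{WZ10}.

Let $(D\subset A)$ be a $\Cs$-diagonal and let $\varphi\colon F\to A$ be a normalizer-preserving c.p.c.\ order zero map. By \cite{WZ09}, $\varphi=h\pi(\cdot)$, where $h=\varphi(1_F)\in D$ and $\pi\colon F\to A^{**}$ is a $^*$-homomorphism whose range commutes with $h$. For $f\in C_0((0,1])_+$ one has the c.p.\ order zero map $f(\varphi)\coloneqq f(h)\pi(\cdot)\colon F\to A$, and
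\[
f(\varphi)(x)\cdot g(\varphi)(y)=(fg)(\varphi)(xy),\qquad f(\varphi)(p)=f(\varphi(p))
\]
for $x,y\in F$ and projections $p\in F$. We write $\varphi^\beta$ when $f(t)=t^\beta$. As $f(\varphi)(x)$ lies in the closure of $D\varphi(x)$, the map $f(\varphi)$ is again normalizer-preserving. If $e_{kl}$ is an off-diagonal matrix unit, then $f(\varphi)(e_{kl})=c_k\,f^{1/3}(\varphi)(e_{kl})\,c_l$, where the elements $c_j=f^{1/3}(\varphi)(e_{jj})\in D$ are pairwise orthogonal. Hence
\begin{equation}\label{eq:offdiag}
\Phi(f(\varphi)(e_{kl}))=0,\qquad k\ne l.
\end{equation}

The following is a two-sided form of \cite[Proposition~3.10]{DP}, with the same proof.

\begin{lemma}\label{lem:DP}
Let $(D\subset A)$ be a $\Cs$-diagonal and let $D\subset B\subset A$. If $b\in B$ and $v,w\in\mc N_A(D)\cup\{1\}$, then $v\Phi(v^*bw)w^*\in\mc N_B(D)$.
\end{lemma}

\begin{proof}
The element is a product of normalizers, so we only need to see that it lies in $B$. The pair of minimal unitizations $(D^\sim\subset A^\sim)$ has the unique extension property. By \cite[Corollary~2.7]{ABG}, for $a\in A$ the closed convex hull of $\{uau^*:u\in D^\sim\text{ unitary}\}$ therefore contains $\Phi(a)$. Take $a=v^*bw$ and note that $vuau^*w^*=(vuv^*)\,b\,(wu^*w^*)\in D^\sim BD^\sim\subset B$.
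\end{proof}

Finally, let $G$ be a locally compact Hausdorff \'etale groupoid. Following \cite{GWY}, $\dad(G)\le d$ means that for each open, relatively compact $K\subset G$, the sources and ranges of the elements of $K$ can be covered by $d+1$ open sets $U_j$ such that, for each $j$, the elements of $K$ with source and range in $U_j$ generate a relatively compact subgroupoid. By \cite[Theorem~E]{LLW},
\begin{equation}\label{eq:dad}
\dad(G)\le\ddim(C_0(G^{(0)})\subset\Cs_{\mathrm r}(G)).
\end{equation}

\section{Restricting a normalizer-preserving order zero map to an intermediate subalgebra}\label{sec:restrict}

\noindent Throughout this section $(D\subset A)$ is a $\Cs$-diagonal with expectation $\Phi$, and $B$ is an intermediate sub-$\Cs$-algebra. We identify a finite-dimensional pair $(D_F\subset F)$ with a direct sum of pairs $(D_r\subset M_r)$. We begin by constructing a left inverse of an order zero map, up to a scalar, that preserves normalizers.

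\begin{lemma}\label{lem:sigma}
Let $\varphi\colon M_r\to A$ be a normalizer-preserving c.p.c.\ order zero map with $t\coloneqq\|\varphi(e_{11})\|>0$. There is a c.p.c.\ map $\sigma\colon A\to M_r$ such that
\begin{enumerate}[label=\normalfont(\roman*)]
\item $\sigma(\varphi(x))=tx$ for $x\in M_r$, and $\sigma(a)=0$ whenever $\varphi(1)a=0$;
\item $\sigma(D)\subset D_r$ and $\sigma(\mc N_A(D))\subset\mc N_{M_r}(D_r)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose a character $\chi$ of $D$ with $\chi(\varphi(e_{11}))=t$. Put $\omega\coloneqq\chi\circ\Phi$, $v_k\coloneqq\varphi(e_{k1})$ and
\[
\sigma(a)\coloneqq t^{-2}\,[\omega(v_k^*av_l)]_{k,l=1}^r .
\]
This formula defines a c.p.\ map on $A^\sim$, which is unital because $v_k^*v_l=\delta_{kl}\varphi(e_{11})^2$. Since $v_k^*\varphi(x)v_l=x_{kl}\varphi(e_{11})^3$ and $v_k^*=\pi(e_{1k})\varphi(1)$, we obtain (i). For $k\neq l$ the elements $v_kv_k^*$ and $v_lv_l^*$ of $D$ are orthogonal. Thus $v_k^*Dv_l=0$, and so $\sigma(D)\subset D_r$.

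Let $v\in\mc N_A(D)$ and consider the normalizers $w_{kl}\coloneqq v_k^*vv_l$. For $l\ne l'$ we have $w_{kl}^*w_{kl'}\in v_l^*Dv_{l'}=0$. Hence, for fixed $k$, the elements $w_{kl}w_{kl}^*\in D$ are pairwise orthogonal, and $\chi$ is nonzero on at most one of them. As $|\omega(w_{kl})|^2\le\chi(w_{kl}w_{kl}^*)$, each row of $\sigma(v)$ has at most one nonzero entry. Applying this to $v^*$ gives the same for the columns.
\end{proof}

For the rest of the section, fix a normalizer-preserving c.p.c.\ order zero map $\varphi\colon F\to A$ with $F$ finite-dimensional. The maps used in the next proof come from the proof of \cite[Proposition~2.3]{Kop}.

\begin{lemma}\label{lem:regular}
For every $x\in F$ we have $\dist(\varphi(x),\spn\mc N_B(D))=\dist(\varphi(x),B)$.
\end{lemma}

\begin{proof}
Let $e^{(n)}_{kl}$ be the matrix units of the $n$-th summand of $F$. For $\beta>0$ put $v_{n,k}\coloneqq\varphi^\beta(e^{(n)}_{k1})$ and
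\[
\Psi(a)\coloneqq\sum_{n}\sum_{k,l}v_{n,k}\,\Phi(v_{n,k}^*\,a\,v_{n,l})\,v_{n,l}^*,\qquad a\in A^\sim.
\]
The $n$-th term is a matrix amplification of $\Phi$ composed with two conjugations, so $\Psi$ is c.p. We have $\Psi(1)=\varphi^{4\beta}(1_F)$, so $\Psi$ is contractive, and $\Psi(\varphi(x))=\varphi^{1+4\beta}(x)$. For $b\in B$, Lemma~\ref{lem:DP} gives $\Psi(b)\in\spn\mc N_B(D)$, and
\[
\|\varphi(x)-\Psi(b)\|\le\|\varphi(x)-\varphi^{1+4\beta}(x)\|+\|\varphi(x)-b\|.
\]
Now let $\beta\to0$.
\end{proof}

\begin{proposition}\label{prop:key}
Let $0<\delta<1$, and put $f_\delta(t)\coloneqq\max\{t-\delta,0\}$, $\varphi_\delta\coloneqq f_\delta(\varphi)$ and $F_B\coloneqq\varphi_\delta^{-1}(B)$. Then $F_B$ is a sub-$\Cs$-algebra of $F$ containing $D_F$, and there is a conditional expectation $\Theta\colon F\to F_B$ such that
\begin{equation}\label{eq:key}
\|x-\Theta(x)\|\le\frac4{\delta^2}\,\|\varphi(x)-v\|,\qquad x\in F,\ v\in\mc N_B(D).
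\end{equation}
\end{proposition}

\begin{proof}
The space $F_B$ is self-adjoint and contains $D_F$, since $\varphi_\delta(D_F)\subset D$. If $x,y\in F_B$, then $\varphi_\delta(1)\varphi_\delta(xy)=\varphi_\delta(x)\varphi_\delta(y)\in B$, and so
\[
\varphi_\delta(xy)=\lim_n\big(\varphi_\delta(1)+\tfrac1n\big)^{-1}\varphi_\delta(1)\varphi_\delta(xy)\in B.
\]
Thus $F_B$ is a $\Cs$-algebra. Because it contains $D_F$, it is spanned by the matrix units that belong to it. Let $\Theta(x)\coloneqq\sum_ppxp$, where $p$ runs over the minimal central projections of $F_B$. This conditional expectation deletes exactly those entries of $x$ whose matrix units are not in $F_B$.

Fix $x$ and $v$, and put $\eta\coloneqq\|\varphi(x)-v\|$. It suffices to estimate $x'-\Theta(x')$, where $x'=[x_{kl}]$ is the component of $x$ in one summand $M_r$ of $F$. Let $e_{kl}$ be the matrix units of that summand and let $t\coloneqq\|\varphi(e_{11})\|$. If $t\le\delta$, then $\varphi_\delta$ vanishes on $M_r$ and $x'=\Theta(x')$. So assume that $t>\delta$.

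We claim that
\begin{equation}\label{eq:entry}
|x_{kl}|>\eta/\delta^2\quad\Longrightarrow\quad e_{kl}\in F_B .
\end{equation}
Put $c\coloneqq\varphi(e_{kk})$ and $g\coloneqq\Phi(v\varphi(e_{lk}))$, regarded as functions on $\widehat D$. By \eqref{eq:offdiag},
\[
\Phi(\varphi(x)\varphi(e_{lk}))=\sum_jx_{jl}\,\Phi(\varphi^2(e_{jk}))=x_{kl}\,c^2,
\]
so $\|g-x_{kl}c^2\|\le\eta$. If $|x_{kl}|\delta^2>\eta$, then $g$ has no zero on the compact set $\{c\ge\delta\}$. Define $g'\in D$ to be $f_\delta(c)/(gc)$ on this set and $0$ on $\{c\le\delta\}$. Then
\[
\varphi_\delta(e_{kl})=f_\delta(c)\pi(e_{kl})=g'gc\,\pi(e_{kl})=g'\cdot\Phi(v\varphi(e_{lk}))\varphi(e_{kl}),
\]
which lies in $B$ by Lemma~\ref{lem:DP}. This proves \eqref{eq:entry}.

To turn this entrywise estimate into a norm estimate, apply Lemma~\ref{lem:sigma} to $\varphi|_{M_r}$ and put $y\coloneqq t^{-1}\sigma(v)$. Since $\sigma(\varphi(x))=tx'$, we have $\|x'-y\|\le\eta/\delta$. The matrix $y$ has at most one nonzero entry in each row and column, and hence so does $y-\Theta(y)$. By \eqref{eq:entry}, the entries of $y-\Theta(y)$ have modulus at most $\eta/\delta^2+\eta/\delta$, so this number also bounds its norm. Therefore
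\[
\|x'-\Theta(x')\|\le2\|x'-y\|+\|y-\Theta(y)\|\le\frac{3\eta}\delta+\frac{\eta}{\delta^2}\le\frac{4\eta}{\delta^2}.\qedhere
\]
\end{proof}

\section{Diagonal dimension is monotone for intermediate subalgebras}\label{sec:mono}

\noindent We prove a little more than Theorem~\ref{thmi:A}: the diagonal dimension of $(D\subset B)$ may be computed with order zero maps that take values in any ambient diagonal pair.

\begin{theorem}\label{thm:main}
Let $(D\subset A)$ be a $\Cs$-diagonal, let $B$ be an intermediate sub-$\Cs$-algebra, and let $d\in\bb N$. Suppose there is a net $(F_\lambda,\psi_\lambda,\varphi_\lambda)$ of $d$-factorizations from $B$ to $A$ with $\varphi_\lambda\psi_\lambda(b)\to b$ for all $b\in B$. Then $\mc N_B(D)$ has dense span in $B$, and $\ddim(D\subset B)\le d$.
\end{theorem}

\begin{proof}
Put $T_\lambda^{(i)}\coloneqq\varphi^{(i)}_\lambda\psi^{(i)}_\lambda$ and $T_\lambda\coloneqq\sum_iT^{(i)}_\lambda$. We first show that
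\begin{equation}\label{eq:split}
\dist\big(T^{(i)}_\lambda(b),Db\big)\longrightarrow0,\qquad b\in B,\ 0\le i\le d.
\end{equation}
This is a variant of \cite[Proposition~4.2]{Win} and \cite[Remarks~2.2(iii)]{LLW}. Represent $A$ faithfully on a Hilbert space and take Stinespring dilations $T^{(i)}_\lambda=V_i^*\rho_i(\cdot)V_i$ with $\|V_i\|\le1$, suppressing $\lambda$. For a positive contraction $u\in D$ put $Y_i\coloneqq\rho_i(b)V_i-\rho_i(u)V_ib$. Then
\[
\sum_iY_i^*Y_i=T_\lambda(b^*b)-T_\lambda(b^*u)b-b^*T_\lambda(ub)+b^*T_\lambda(u^2)b,
\]
which converges to $(b-ub)^*(b-ub)$. Since $V_i^*\rho_i(u)Y_i=T^{(i)}_\lambda(ub)-T^{(i)}_\lambda(u^2)b$, it follows that
\[
\limsup_\lambda\|T^{(i)}_\lambda(b)-T^{(i)}_\lambda(u^2)b\|\le2\|b-ub\|.
\]
Now $T^{(i)}_\lambda(u^2)\in D$, and $D$ contains an approximate unit for $A$. This proves \eqref{eq:split}.

By \eqref{eq:split} and Lemma~\ref{lem:regular}, the distance from $T^{(i)}_\lambda(b)$ to $\spn\mc N_B(D)$ tends to zero. Summing over $i$ shows that $\spn\mc N_B(D)$ is dense in $B$.

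It therefore suffices to approximate a finite set $\mc F$ of contractions in $\mc N_B(D)$. Let $0<\delta<1$. As $Dv\subset\mc N_B(D)$ for $v\in\mc F$, by \eqref{eq:split} we can fix $\lambda$, which we drop from the notation, such that
\[
\|T(v)-v\|<\delta\quad\text{and}\quad\dist\big(T^{(i)}(v),\mc N_B(D)\big)<\delta^3/4
\]
for all $v\in\mc F$ and all $i$. Apply Proposition~\ref{prop:key} to each $\varphi^{(i)}$ to obtain $F_B^{(i)}$ and $\Theta^{(i)}$, and set
\[
\tilde F\coloneqq\bigoplus_{i=0}^dF^{(i)}_B,\qquad\tilde\psi\coloneqq\bigoplus_{i=0}^d\Theta^{(i)}\psi^{(i)},\qquad\tilde\varphi\coloneqq\sum_{i=0}^d\varphi^{(i)}_\delta\big|_{F^{(i)}_B}.
\]
Then $D_F$ is a masa in $\tilde F$, and $\tilde\psi$ is c.p.c.\ with $\tilde\psi(D)\subset D_F$. Each summand of $\tilde\varphi$ is c.p.c.\ order zero, preserves normalizers, and takes values in $B$. So this is a $d$-factorization from $B$ to $B$. For $v\in\mc F$ and $x=\psi^{(i)}(v)$, \eqref{eq:key} gives $\|x-\Theta^{(i)}(x)\|\le\delta$. Since $\|\varphi^{(i)}_\delta-\varphi^{(i)}\|\le\delta$, we get $\|\varphi^{(i)}_\delta\Theta^{(i)}(x)-\varphi^{(i)}(x)\|\le2\delta$. Hence
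\[
\|\tilde\varphi\tilde\psi(v)-v\|<(2d+3)\delta,\qquad v\in\mc F.
\]
As $\delta$ was arbitrary, $\ddim(D\subset B)\le d$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmi:A} and Corollary~\ref{cori:B}]
We may assume that $d=\ddim(D\subset A)$ is finite. Restrict to $B$ a net of $d$-factorizations approximating $\mathrm{id}_A$ and apply Theorem~\ref{thm:main}. The corollary then follows from $\ndim B\le\ddim(D\subset B)$ and \eqref{eq:lower}.
\end{proof}

\section{Wreath recursions over sums of free groups}\label{sec:rec}

\noindent This section contains the group theory behind Theorem~\ref{thmi:C}. We fix a set $S\subset\bb N\cup\{\infty\}$ with $\infty\in S$, and put $m\coloneqq\min S$. The assumption $\infty\in S$ will be removed at the very end.

Let $\bb F$ be the free group on two generators $\mathsf a,\mathsf b$, and let $\Lambda\coloneqq\bigoplus_{i\ge1}\bb F$, with coordinate projections $\pr_i$. For $k\in\bb N\cup\{\infty\}$ let $\Lambda_k$ be the sum of the first $k$ copies of $\bb F$, so that $\Lambda_0=\{1\}$ and $\Lambda_\infty=\Lambda$.

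\begin{definition}[cf.\ \cite{Nek}]
A \emph{recursion} for a group $\Gamma$ is a nonempty finite $\Gamma$-set $E$ with a map $\Gamma\times E\to\Gamma$, $(g,e)\mapsto g|_e$, such that $(gh)|_e=g|_{he}\cdot h|_e$. The elements $g|_e$ are called \emph{sections}. For a subgroup $L\le\Gamma$ we put
\[
L|_e\coloneqq\{g|_e: g\in L,\ ge=e\}.
\]
\end{definition}

The group $L|_e$ is a homomorphic image of a finite-index subgroup of $L$. It is thus finitely generated, or cyclic, if $L$ is. Besides disjoint unions, we use three constructions.

\emph{Composition.} If $E$ and $E'$ are recursions, then so is the set $E\times E'$ of words $ee'$, with $g(ee')=(ge)(g|_ee')$ and $g|_{ee'}=(g|_e)|_{e'}$. One has $L|_{ee'}=(L|_e)|_{e'}$.

\emph{Induction.} Let $N\le\Gamma$ have finite index and let $\alpha\colon N\to\Gamma$ be a homomorphism. Choose representatives $t_e$ of the cosets $e\in\Gamma/N$, with $t_N=1$. Then $g|_e\coloneqq\alpha(t_{ge}^{-1}gt_e)$ makes $\Gamma/N$ a recursion, and $L|_e=\alpha(N\cap t_e^{-1}Lt_e)$.

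\emph{Powers.} If $E$ is a recursion for $\bb F$ and $r\in\bb N$, then $E^r$ is a recursion for $\Lambda$, with
\[
ge=(g_1e_1,\dots,g_re_r),\qquad g|_e=(g_1|_{e_1},\dots,g_r|_{e_r},g_{r+1},g_{r+2},\dots).
\]
For $r=0$ this is the \emph{identity recursion}, a single point $e$ with $g|_e=g$.

We call a recursion $E$ for $\bb F$ \emph{full} if some $e\in E$ is not fixed by $\bb F$ and satisfies $\bb F|_e=\bb F$. The first lemma is essentially the largeness theorem of Lackenby \cite{Lac}, and we follow the argument of \cite{OO}.

\begin{lemma}\label{lem:kill}
For any $g_1,\dots,g_p\in\bb F$ there is a full recursion $E$ for $\bb F$ such that $\langle g_j\rangle|_e=\{1\}$ for all $j$ and all $e\in E$.
\end{lemma}

\begin{proof}
We may assume that $p\ge1$ and that all $g_j\ne1$. By residual finiteness there is a normal subgroup $N_0\le\bb F$ of finite index $M\ge2$ modulo which each $g_j$ has order $o_j\ge2p$. Let $R$ be the normal closure in $\bb F$ of the elements $g_j^{o_j}$. The $N_0$-conjugacy class of $tg_j^{o_j}t^{-1}$ depends only on the coset $tN_0\langle g_j\rangle$, and there are $M/o_j$ such cosets. Since $N_0$ is free of rank $M+1$, the group $N_0/R$ has a presentation with $M+1$ generators and at most $M/2$ relators.

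By \cite{BP}, a group with a finite presentation having at least two more generators than relators has a finite-index subgroup that maps onto $\bb F$. So there are a finite-index subgroup $N\le N_0$ containing $R$ and an epimorphism $\alpha\colon N\to\bb F$ that is trivial on $R$. The induced recursion is full. Every element of $N\cap t^{-1}\langle g_j\rangle t$ has a positive power in $R$, and so lies in $\ker\alpha$, because $\bb F$ is torsion-free.
\end{proof}

We say that a recursion $E$ for $\Lambda$ \emph{respects $S$} if $g|_e\in\Lambda_s$ whenever $s\in S$, $g\in\Lambda_s$ and $e\in E$. All powers respect $S$.

\begin{lemma}\label{lem:enlarge}
Let $L\le\Lambda$ be finitely generated with $\pr_i(L)$ non-abelian, and let $k\in\bb N$ satisfy $k\le\min\{s\in S:s\ge i\}$. There is a recursion for $\Lambda$ that respects $S$, has all its sections in $\Lambda_k$, and has a point $e$ with $L|_e=\Lambda_k$.
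\end{lemma}

\begin{proof}
The group $\pr_i(L)$ is free of finite rank at least two. So it has a finite-index subgroup $L'$ of rank at least $2k$, and $L'$ maps onto $\Lambda_k$. By M.~Hall's theorem \cite{Hall}, the finitely generated group $L'$ is a free factor of a finite-index subgroup $N\le\bb F$. The epimorphism therefore extends to $\alpha\colon N\to\Lambda_k$.

Take the recursion induced by $\alpha\circ\pr_i\colon\pr_i^{-1}(N)\to\Lambda$. Its sections lie in $\Lambda_k$, and at the trivial coset $L|_e=\alpha(N\cap\pr_i(L))=\Lambda_k$. Let $s\in S$. If $s\ge i$, then $\Lambda_k\subset\Lambda_s$. If $s<i$, then $\Lambda_s\subset\ker\pr_i$, so the elements of $\Lambda_s$ act trivially and have trivial sections. Thus $S$ is respected.
\end{proof}

The cover of the cube in the next proof is a standard device of dimension theory (cf.\ \cite{Ost}).

\begin{lemma}\label{lem:cut}
Let $r\in\bb N$, $K\Subset\Lambda_r$ and $\varepsilon>0$. There are a full recursion $E$ for $\bb F$ and maps $p_j\colon E^r\to[0,1]$ and $\beta_j\colon E^r\to\Lambda_r$, for $0\le j\le r$, such that for all $g\in K$ and $e\in E^r$,
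\begin{enumerate}[label=\normalfont(\roman*)]
\item $\sum_jp_j(e)^2=1$ and $\sum_jp_j(ge)p_j(e)\ge1-\varepsilon$;
\item $g|_e=\beta_j(ge)\beta_j(e)^{-1}$ whenever $p_j(e)\ne0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $c_j\coloneqq(j+1)/(r+2)$. The $r+1$ open sets $([0,1]\setminus\{c_j\})^r$ cover $[0,1]^r$, since a point has only $r$ coordinates. Choose continuous functions $\theta_j\colon[0,1]^r\to[0,1]$ with closed supports in these sets and with $\sum_j\theta_j^2=1$. Choose $0<\rho<c_0$ so small that
\begin{itemize}
\item if $\theta_j(x)\ne0$, then $|x_i-c_j|>\rho$ for all $i$;
\item if $\|x-y\|_\infty\le\rho$, then $\sum_j\theta_j(x)\theta_j(y)\ge1-\varepsilon$.
\end{itemize}
Let $R\ge1$ bound the word lengths $|g_i|$ for all $g\in K$, and take an integer $M\ge R/\rho$.

Let $E$ be a finite quotient group of $\bb F$ into which the ball of radius $M+R$ injects, with the left translation action. As $\bb F$ is free, we may define a recursion by
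\[
\mathsf a|_1=\mathsf a,\qquad\mathsf b|_1=\mathsf b,\qquad\mathsf a|_e=\mathsf b|_e=1\quad(e\ne1).
\]
If $o$ is the order of $\mathsf a$ in $E$, then $\mathsf a^o|_1=\mathsf a$, and likewise for $\mathsf b$. So the recursion is full.

For $e\in E$ choose a shortest preimage $\tilde e\in\bb F$, and put $\ell(e)\coloneqq|\tilde e|$ and $\gamma(e)\coloneqq\tilde e|_1$. Let $h\in\bb F$ with $|h|\le R$. Then $|\ell(he)-\ell(e)|\le R$, and
\begin{equation}\label{eq:cobound}
h|_e=\begin{cases}1&\text{if }\ell(e)>R,\\ \gamma(he)\gamma(e)^{-1}&\text{if }\ell(e),\ell(he)\le M.\end{cases}
\end{equation}
Indeed, in the first case the path from $e$ to $he$ spelled by $h$ avoids $1$. In the second case $h\tilde e=\widetilde{he}$ by the choice of $E$, so $\gamma(he)=h|_e\cdot\gamma(e)$.

Put $\lambda(e)\coloneqq\min\{\ell(e)/M,1\}$. Let $\gamma_j(e)\coloneqq\gamma(e)$ if $\lambda(e)<c_j$, and $\gamma_j(e)\coloneqq1$ otherwise. For $e=(e_1,\dots,e_r)\in E^r$ define
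\[
p_j(e)\coloneqq\theta_j(\lambda(e_1),\dots,\lambda(e_r)),\qquad\beta_j(e)\coloneqq(\gamma_j(e_1),\dots,\gamma_j(e_r)).
\]
For $g\in K$ we have $|\lambda(g_ie_i)-\lambda(e_i)|\le\rho$, which gives (i). If $p_j(e)\neq0$, then for each $i$ the numbers $\lambda(e_i)$ and $\lambda(g_ie_i)$ lie strictly on the same side of $c_j$. If they lie below it, the second case of \eqref{eq:cobound} applies. If they lie above it, then $\ell(e_i)>\rho M\ge R$ and the first case applies. Either way $g_i|_{e_i}=\gamma_j(g_ie_i)\gamma_j(e_i)^{-1}$, which is (ii).
\end{proof}

We now interleave the three lemmas. Given recursions $E_l'$ for $\Lambda$, $l\ge1$, we put $E_l\coloneqq E_l'\sqcup\{*\}$, where $g{*}={*}$ and $g|_*=1$ for all $g\in\Lambda$. For $0\le n\le l$ let $W_{n,l}$ be the composition $E_{n+1}\times\dots\times E_l$, which is the identity recursion when $n=l$.

\begin{proposition}\label{prop:rec}
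The recursions $E_l'$ can be chosen so that they respect $S$ and the following hold for every $n\in\bb N$.
\begin{enumerate}[label=\normalfont(\roman*)]
\item\label{it:cyclic} For every cyclic $L\le\Lambda$ there is $l>n$ such that $L|_w=\{1\}$ for all $w\in W_{n,l}$.
\item\label{it:round} For every finitely generated $L\le\Lambda$ and every $k\in\bb N$ there are $s\in S$ and $l>n$ such that $L|_w\subset\Lambda_s$ for all $w\in W_{n,l}$ and, unless $s=m$, $L|_w=\Lambda_{\min\{k,s\}}$ for some $w\in W_{n,l-1}$.
\item\label{it:cut} For every $K\Subset\Lambda$ and $\varepsilon>0$ there is $l>n$ such that $E_l'$ is a power as in Lemma~\ref{lem:cut} for $\varepsilon$, the set $K'\coloneqq\{g|_w:g\in K,\ w\in W_{n,l-1}\}$, and the least $r$ with $K'\subset\Lambda_r$.
\item\label{it:index} For all $k,M\in\bb N$ there are $l>n$ and $w\in W_{n,l}$ whose stabilizer in $\Lambda_k$ has the form $N_1\times\dots\times N_k$ with $[\bb F:N_i]\ge M$ for all $i$.
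\end{enumerate}
\end{proposition}

\begin{proof}
Choose a sequence $(n_t,K_t,k_t)_{t\in\bb N}$ with $n_t\le3t$ in which every triple $(n,K,k)$ with $n,k\in\bb N$ and $K\Subset\Lambda$ occurs infinitely often. Suppose that $E_1',\dots,E'_{3t}$ have been chosen. Write $(n,K,k)$ for the $t$-th triple and put $L\coloneqq\langle K\rangle$.

\emph{First step.} Let $i$ be the largest index such that $\pr_i(L|_w)$ is non-abelian for some $w\in W_{n,3t}$, with $i=0$ if there is none. Put $s\coloneqq\min\{s'\in S:s'\ge i\}$. If $i=0$, then $s=m$ and we let $E'_{3t+1}$ be the identity recursion. Otherwise let $E'_{3t+1}$ be the disjoint union of the identity recursion and the recursion of Lemma~\ref{lem:enlarge} for such a group $L|_w$ and the number $\min\{k,s\}$. In both cases $\pr_j(L|_w)$ is abelian, hence cyclic, for all $j>s$ and all $w\in W_{n,3t+1}$.

\emph{Second step.} Choose $r\ge t$ such that $L|_w\subset\Lambda_r$ for all $w\in W_{n,3t+1}$. Apply Lemma~\ref{lem:kill} to generators of all those groups $\pr_j(L|_w)$, with $j\le r$ and $w\in W_{n,3t+1}$, that are cyclic. Let $E'_{3t+2}$ be the $r$-th power of the resulting recursion. For $e\in E'_{3t+2}$ and $j\le r$ we have $\pr_j(L|_{we})\subset\pr_j(L|_w)|_{e_j}$. So for all $j$ and all $e\in E_{3t+2}$, the group $\pr_j(L|_{we})$ is trivial whenever $\pr_j(L|_w)$ is cyclic. This gives \ref{it:cyclic} and \ref{it:round} with $l=3t+2$.

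\emph{Third step.} Choose $E'_{3t+3}$ as required in \ref{it:cut}, with $l=3t+3$ and $\varepsilon=1/(t+1)$.

All these recursions respect $S$, and it remains to check \ref{it:index}. Each $E_l'$ contains, as an invariant subset, the $r_l$-th power of a full recursion for some $r_l\ge0$, and $r_{3t+2}\ge t$. Let $e_l$ be a point witnessing fullness, and let $w_l\in W_{n,l}$ be the word whose letter in $E_j$ is $(e_j,\dots,e_j)$. We claim that the stabilizer of $w_l$ in $\Lambda_k$ is a product $N_1\times\dots\times N_k$, on which $g\mapsto g|_{w_l}$ is a product of epimorphisms $\alpha_i\colon N_i\to\bb F$. This is clear for $l=n$. In passing from $l-1$ to $l$, nothing changes for $i>r_l$. For $i\le r_l$, the group $N_i$ is replaced by its proper subgroup $\alpha_i^{-1}(\mathrm{Stab}(e_l))$, and $\alpha_i$ by the epimorphism $g\mapsto\alpha_i(g)|_{e_l}$. This proves the claim. Since $r_l\ge k$ infinitely often, all the indices $[\bb F:N_i]$ tend to infinity.
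\end{proof}

\section{Simple \texorpdfstring{$\Cs$}{C*}-algebras with prescribed intermediate dimensions}\label{sec:range}

\noindent We keep the notation of Section~\ref{sec:rec}, fix recursions as in Proposition~\ref{prop:rec}, and write $W_n\coloneqq W_{0,n}$.

We first define the spectrum. For $m=0$ it is just the Cantor set $\prod_lE_l$. For $m>0$ we insert cubes by means of point evaluations, as in Goodearl's construction \cite{Goo}. Let $Q\coloneqq[0,1]^m$, and let $(z_l)_{l\ge1}$ be a sequence that visits every nonempty open subset of $Q$ infinitely often. For $n\in\bb N$ put
\[
X_n\coloneqq\varprojlim_{l\ge n}\,(W_{n,l}\times Q),
\]
where the connecting map sends $(we,z)\in W_{n,l}\times Q$ to $(w,z)$ if $e=*$, and to $(w,z_l)$ if $e\in E_l'$. The space $X_n$ is an inverse limit of $m$-dimensional compact metric spaces, and it contains a copy of $Q$ over the words ${*}{*}\cdots{*}$. Hence $\dim X_n=m$ (see \cite{Eng}).

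There are canonical homeomorphisms $X_n\cong W_{n,l}\times X_l$, and accordingly we write points of $X_n$ as $wy$ with $w\in W_{n,l}$ and $y\in X_l$. Let $q\colon X_n\to Q$ be the projection to the first term of the inverse system. For $y\in X_{n+1}$ we have
\begin{equation}\label{eq:q}
q({*}y)=q(y),\qquad q(ey)=z_{n+1}\quad(e\in E'_{n+1}).
\end{equation}
The action of $\Lambda$ on words preserves the positions of the letter $*$. It therefore induces an action on $X_n$, with $g(wy)=(gw)(g|_wy)$ and $q(gy)=q(y)$.

Put $X\coloneqq X_0$ and $D\coloneqq C(X)$. For $u,v\in W_n$ and $g\in\Lambda$, let $Z(u,g,v)$ be the set of germs of the homeomorphism
\[
vX_n\to uX_n,\qquad vy\mapsto u(gy).
\]
We call $n$ the \emph{level} of this set. For $l\ge n$,
\begin{equation}\label{eq:refine}
Z(u,g,v)=\bigsqcup_{w\in W_{n,l}}Z(u(gw),g|_w,vw).
\end{equation}
For $s\in S$ let $G_s$ be the union of the sets $Z(u,g,v)$, of all levels, with $g\in\Lambda_s$. By \eqref{eq:refine}, $G\coloneqq G_\infty$ is a second countable \'etale groupoid of germs with unit space $X$. Each $G_s$ is an open subgroupoid, because the recursions respect $S$. We put $A_s\coloneqq\Cs_{\mathrm r}(G_s)$, so that $D\subset A_s\subset A_\infty$.

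Write $[u,g,v]$ for the indicator function of the compact open bisection $Z(u,g,v)$. At any fixed level,
\[
[u,g,v]\,[v',g',w]=\delta_{v,v'}[u,gg',w],\qquad[u,g,v]^*=[v,g^{-1},u].
\]

\begin{lemma}\label{lem:simple}
For $s\in S$, the groupoid $G_s$ is principal, Hausdorff and minimal. Hence $(D\subset A_s)$ is a $\Cs$-diagonal, and $A_s$ is unital, simple and separable.
\end{lemma}

\begin{proof}
Suppose that $u(gy)=vy$, where $y\in X_n$. Then $u=v$ and $gy=y$. Choose $l$ for $\langle g\rangle$ as in Proposition~\ref{prop:rec}\ref{it:cyclic}, and let $w\in W_{n,l}$ be the initial word of $y$. Then $gw=w$, so $g|_w=1$, and $g$ is the identity on the neighborhood $wX_l$ of $y$. Thus $G$ is principal. It therefore maps continuously and injectively into $X\times X$, and so is Hausdorff.

The sets $\{uy:q(y)\in O\}$, with $n\in\bb N$, $u\in W_n$ and $O\subset Q$ open and nonempty, form a basis of $X$. Choose $l>n$ with $z_l\in O$, and choose $e\in E_l'$. By \eqref{eq:q}, the basic set contains $u{*}\cdots{*}eX_l$, which meets every orbit of $G_s$. So $G_s$ is minimal. The remaining assertions are standard \cite{Kum,Ren80}.
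\end{proof}

\begin{lemma}\label{lem:hex}
Let $k,n\in\bb N$ and $u\in W_n$. If an open subgroupoid $H\subset G$ contains $X$ and all $Z(u,g,u)$ with $g\in\Lambda_k$, then $\ddim(D\subset\Cs_{\mathrm r}(H))\ge k$.
\end{lemma}

\begin{proof}
By \eqref{eq:dad}, it suffices to rule out $\dad(H)\le k-1$ for $k\ge1$. Suppose that this holds. Let $K$ be the union of the sets $Z(u,g,u)$ with $g\in\{1,\mathsf a^{\pm1},\mathsf b^{\pm1}\}^k$. Then $uX_n$ is covered by $k$ open sets $U_j$ such that the elements of $K$ with source and range in $U_j$ generate a relatively compact subgroupoid $H_j$. Each $H_j$ is covered by finitely many bisections, so there is $M$ such that all orbits of all the $H_j$ have at most $M$ points.

Take $w\in W_{n,l}$ and $N_1,\dots,N_k$ as in Proposition~\ref{prop:rec}\ref{it:index}, with indices exceeding the size of the ball of radius $M$ in $\bb F$. Following a geodesic in the Schreier graph of $\bb F/N_i$, we find $g_i(0),\dots,g_i(M)\in\bb F$ in distinct cosets of $N_i$ with $g_i(t+1)g_i(t)^{-1}\in\{\mathsf a^{\pm1},\mathsf b^{\pm1}\}$. Fix $y\in wX_l$ and define
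\[
\xi\colon\{0,\dots,M\}^k\to uX_n,\qquad\xi(t)\coloneqq u\big((g_1(t_1),\dots,g_k(t_k))\,y\big).
\]
This map is injective, and points at $\ell^\infty$-distance one are sent to points joined by an element of $K$. Color each $t$ by some $j$ with $\xi(t)\in U_j$. By the $k$-dimensional Hex theorem \cite{Gale}, every coloring of $\{0,\dots,M\}^k$ with $k$ colors has a monochromatic path, with steps of $\ell^\infty$-length one, that joins two opposite faces. The image of this path consists of at least $M+1$ points in one orbit of some $H_j$, a contradiction.
\end{proof}

\begin{proposition}\label{prop:As}
For every $s\in S$, the algebra $A_s$ is nuclear and $\ddim(D\subset A_s)=s$.
\end{proposition}

\begin{proof}
Lemma~\ref{lem:hex} gives $\ddim(D\subset A_s)\ge s$. For $f\in C(Q)$ and $n\in\bb N$, define $f_n\in D$ by $f_n(uy)\coloneqq f(q(y))$, where $u\in W_n$ and $y\in X_n$. By \eqref{eq:q} and \eqref{eq:refine}, the linear spans of the elements
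\begin{equation}\label{eq:gen}
a=f_n\,[u,g,v],\qquad u,v\in W_n,\quad g\in\Lambda_s,\quad\|f\|\le1,
\end{equation}
increase with $n$ and have dense union in $A_s$. So let $\mc F$ be a finite set of such elements of one level $n$, let $K\Subset\Lambda_s$ be the set of group elements involved, and let $\varepsilon>0$.

Take $l$ and $r$ from Proposition~\ref{prop:rec}\ref{it:cut}, together with the maps $p_j$ and $\beta_j$ on $E_l'$. Since the recursions respect $S$, we have $r\le s$. Let $P\in D$ be the indicator function of the set of points whose $l$-th letter is $*$. Regard $p_j$ as an element of $D$ depending only on the $l$-th letter, with $p_j(*)=0$. Then $P$ commutes with $\mc F$, and $\sum_jp_j^2=1-P$. We treat the two corners separately.

\emph{The corner under $1-P$.} For $0\le j\le r$ the elements
\[
[xe,\ \beta_j(e)\beta_j(e')^{-1},\ x'e'],\qquad x,x'\in W_{l-1},\quad e,e'\in E_l',
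\]
are matrix units for a matrix algebra $F_j\subset A_s$ with unit $1-P$. The inclusion $\iota_j\colon F_j\to A_s$ is normalizer-preserving, since normalizers of the diagonal of $F_j$ are supported on bisections. Lemma~\ref{lem:sigma} gives a c.p.c.\ map $\sigma_j\colon A_s\to F_j$ that fixes $F_j$ and sends $D$ into the diagonal of $F_j$.

Let $a\in\mc F$ be as in \eqref{eq:gen}. By \eqref{eq:q} and \eqref{eq:refine}, there are scalars $c_w$ with $|c_w|\le1$ such that
\[
(1-P)a=\sum_{w\in W_{n,l-1}}\ \sum_{e\in E_l'}c_w\,\big[u(gw)(g|_we),\ (g|_w)|_e,\ vwe\big].
\]
The partial isometries in this sum have pairwise orthogonal ranges and pairwise orthogonal sources. Passing to $p_jap_j$ multiplies the $(w,e)$-term by $p_j(g|_we)p_j(e)$. Hence Lemma~\ref{lem:cut} gives
\begin{equation}\label{eq:corner}
p_jap_j\in F_j,\qquad\Big\|(1-P)a-\sum_{j=0}^rp_jap_j\Big\|\le\varepsilon.
\end{equation}

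\emph{The corner under $P$.} Sections at $*$ are trivial, so $P\mc F$ lies in
\[
C\coloneqq\sum_{x,x'\in W_{l-1}}D\cdot[x{*},1,x'{*}]\ \cong\ M_N\otimes C(X_l),\qquad N\coloneqq|W_{l-1}|,
\]
where $PD$ corresponds to $D_N\otimes C(X_l)$. Take a finite partition of unity $(h_\nu)$ on $X_l$ with supports of small diameter, and points $y_\nu$ with $h_\nu(y_\nu)\neq0$. If $m<\infty$, we can arrange that $(h_\nu)$ splits into $m+1$ families of pairwise orthogonal functions \cite[Theorem~3.2.4]{Eng}. Put $\psi_*\coloneqq\bigoplus_\nu\mathrm{ev}_{y_\nu}$ and $\varphi_*((x_\nu)_\nu)\coloneqq\sum_\nu x_\nu\otimes h_\nu$. If the supports are small enough, then $\|\varphi_*\psi_*(Pa)-Pa\|\le\varepsilon$ for $a\in\mc F$. Extend $\psi_*$ to a c.p.c.\ map on $PA_sP$ by Arveson's theorem.

Now define
\[
\psi(a)\coloneqq\psi_*(PaP)\oplus\bigoplus_{j=0}^r\sigma_j(p_jap_j),\qquad\varphi\coloneqq\varphi_*+\sum_{j=0}^r\iota_j.
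\]
The map $\psi$ is c.p.c.\ and sends $D$ to diagonal matrices. The composition $\varphi\psi$ is unital, and by \eqref{eq:corner} it is within $2\varepsilon$ of the identity on $\mc F$. This proves nuclearity. If $s<\infty$, then $m<\infty$, and the $j$-th color of $\varphi_*$ can be merged with $\iota_j$, as their ranges lie under the orthogonal projections $P$ and $1-P$ of $D$. We obtain a $\max\{m,r\}$-factorization, and $\max\{m,r\}\le s$.
\end{proof}

\begin{proposition}\label{prop:gap}
If $B$ is a $\Cs$-algebra with $D\subset B\subset A_\infty$, then $\ddim(D\subset B)\in S$.
\end{proposition}

\begin{proof}
Since $\infty\in S$, we may assume that $k\coloneqq\ddim(D\subset B)$ is finite. By \eqref{eq:lower} we have $k\ge m$, so we can put $s_0\coloneqq\max\{s\in S:s\le k\}$. We must show that $k\le s_0$.

By Theorem~\ref{thm:main}, $B$ is the closed span of $\mc N_B(D)$. Hence $B=\Cs_{\mathrm r}(H)$ for an open subgroupoid $H\subset G$ containing $X$ (cf.\ \cite{BEFPR}). Indeed, the open support $V$ of a normalizer $v$ is a bisection \cite[Proposition~4.8]{Ren08}, the closure of $Dv$ is $C_0(V)$, and one takes for $H$ the union of these sets $V$ over $v\in\mc N_B(D)$.

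Let $\mc F\Subset C_c(H)$. We will find a unitary normalizer $U\in A_\infty$ with
\begin{equation}\label{eq:conj}
U^*\mc FU\subset A_{s_0}.
\end{equation}
This suffices. Indeed, $(D\subset UA_{s_0}U^*)$ is a diagonal of dimension $s_0$ by Proposition~\ref{prop:As}, so Theorem~\ref{thmi:A} gives $\ddim(D\subset\Cs(D,\mc F))\le s_0$. Extending the maps $\psi$ from $\Cs(D,\mc F)$ to $B$ by Arveson's theorem, we get $s_0$-factorizations from $B$ to $B$ that approximate $\mc F$ arbitrarily well.

For $O\subset Q$ open, let $Z(u,g,v;O)$ consist of the germs in $Z(u,g,v)$ at the points $vy$ with $q(y)\in O$. These sets form a basis of $G$, so the closed supports of the elements of $\mc F$ are covered by finitely many of them that are contained in $H$. Refine them to a common, strictly higher level $n$, using \eqref{eq:q} and \eqref{eq:refine}. Each resulting set is then of one of two kinds:
\begin{enumerate}[label=(\alph*)]
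\item a whole set $Z(u,g,v)\subset H$, where neither $u$ nor $v$ ends in $*$;
\item a subset of $Z(u,1,v)$, where both $u$ and $v$ end in $*$.
\end{enumerate}

View $W_n\times\Lambda\times W_n$ as a discrete groupoid, with $(u,g,v)(v,g',w)=(u,gg',w)$. Let $\mc H$ be the subgroupoid generated by the units and the finitely many triples of kind (a). Then $Z(u,g,v)\subset H$ for all $(u,g,v)\in\mc H$. The isotropy groups
\[
L_u\coloneqq\{g\in\Lambda:(u,g,u)\in\mc H\},\qquad u\in W_n,
\]
are finitely generated, being quotients of fundamental groups of a finite graph.

Apply Proposition~\ref{prop:rec}\ref{it:round} to $L_u$ and $k+1$, obtaining $s\in S$. We claim that $s\le s_0$. This is clear if $s=m$. Otherwise $L_u|_w=\Lambda_{\min\{k+1,s\}}$ for some word $w$, and by \eqref{eq:refine} the groupoid $H$ contains $Z(uw,g,uw)$ for all $g$ in this group. Lemma~\ref{lem:hex} gives $\min\{k+1,s\}\le k$, so $s\le k$ and the claim follows. Since the recursions respect $S$, there is thus a single $l>n$ such that
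\[
L_u|_w\subset\Lambda_{s_0},\qquad u\in W_n,\ w\in W_{n,l}.
\]

The groups $L_u|_w$ are exactly the isotropy groups of the groupoid
\[
\mc H'\coloneqq\{(u(gw),g|_w,vw):(u,g,v)\in\mc H,\ w\in W_{n,l}\}\subset W_l\times\Lambda\times W_l.
\]
Choose a base point $x_0$ in each orbit of $\mc H'$. For each $x$ in that orbit choose an arrow $(x,\gamma(x),x_0)\in\mc H'$, with $\gamma(x_0)=1$. Then
\[
\gamma(x)^{-1}g\,\gamma(x')\in\Lambda_{s_0},\qquad(x,g,x')\in\mc H'.
\]
If the $n$-th letter of $x$ is $*$, then $x$ is alone in its orbit and $\gamma(x)=1$. Put $U\coloneqq\sum_{x\in W_l}[x,\gamma(x),x]$. This is a unitary normalizer, and
\[
U^*[x,g,x']U=[x,\gamma(x)^{-1}g\,\gamma(x'),x'].
\]
By \eqref{eq:refine}, $U$ therefore conjugates $[u,g,v]$ into $A_{s_0}$ for each triple of kind (a), and fixes $[u,1,v]\in A_{s_0}$ for each triple of kind (b). Every element of $\mc F$ is a combination of these elements with coefficients in $D$. This proves \eqref{eq:conj}.
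\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmi:C}]
The implication (ii)$\Rightarrow$(i) is trivial, and (i)$\Rightarrow$(iii) follows from Theorem~\ref{thmi:A} and \eqref{eq:lower}.

Assume (iii). Carry out the construction above for the set $S\cup\{\infty\}$, whose smallest element is $m$, and put $A\coloneqq A_d$. By Lemma~\ref{lem:simple} and Proposition~\ref{prop:As}, $(D\subset A)$ is a diagonal of dimension $d$ in a unital, simple, separable, nuclear $\Cs$-algebra, and $\dim\widehat D=\dim X=m$. The intermediate algebras $A_s$, $s\in S$, show that $S\subset\Dim(D\subset A)$. Conversely, every element of $\Dim(D\subset A)$ lies in $S\cup\{\infty\}$ by Proposition~\ref{prop:gap} and is at most $d$ by Theorem~\ref{thmi:A}. Hence it lies in $S$.
\end{proof}

\end{document}
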